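\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\title{A Menger-type theorem for any number of distant paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a coarse version of Menger's theorem that holds in every graph and for any number of paths. There is an absolute constant $c$ such that, if a graph does not contain $k$ paths between two vertex sets $X$ and $Y$ at pairwise distance at least $d$, then it has a vertex $z$ such that no $k-1$ paths between $X$ and $Y$ are at distance at least $cd$ from one another and from $z$. This proves a conjecture of Georgakopoulos, with a bound that does not depend on $k$. We also show that the largest possible distance between $k$ such paths is NP-hard to approximate within any constant factor when $k$ is part of the input. So the obstruction in our theorem cannot be replaced by an efficiently checkable one, unless $\mathrm{NP}=\mathrm{coNP}$.
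\end{abstract}

\section{Introduction}

Graphs are simple and have at least one vertex. They may be infinite, except in statements about complexity.

For a graph $G$ and $X,Y\subseteq V(G)$, an \emph{$X-Y$ path} is a path that meets $X$ exactly in its first vertex and $Y$ exactly in its last vertex. It may consist of one vertex. If $A$ and $A'$ are vertices, vertex sets or subgraphs, then $\dist(A,A')$ is the least length of a path of $G$ between them, and $\infty$ if there is no such path. We write $B(A,r):=\{v\in V(G):\dist(v,A)\le r\}$.

By Menger's theorem~\cite{Menger}, a graph has either $k$ disjoint $X-Y$ paths or a set of fewer than $k$ vertices that meets all $X-Y$ paths. A basic problem of coarse graph theory is to find the corresponding theorem for paths at pairwise distance at least $d$. Deciding whether there are two such paths is NP-complete for every $d\ge2$~\cite{BM,Bienstock}, so one looks for a theorem in which distances are allowed to change by a constant factor. For two paths, such a theorem was found by Albrechtsen, Huynh, Jacobs, Knappe and Wollan~\cite{AHJKW} and, with a different constant, by Georgakopoulos and Papasoglu~\cite{GP}.

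\begin{theorem}[\cite{AHJKW,GP}]\label{thm:two}
If $G$ has no two $X-Y$ paths at distance at least $d$, then $B(z,129d)$ meets all $X-Y$ paths for some vertex $z$.
\end{theorem}

Both papers conjectured that if there are no $k$ paths at pairwise distance at least $d$, then $k-1$ balls of bounded radius meet all $X-Y$ paths. Nguyen, Scott and Seymour~\cite{NSS1} disproved this for $k=d=3$. They later showed that no bounded number of balls suffices~\cite{NSS2}, and this remains so in graphs of bounded degree~\cite{DGH}. Theorems with separating balls are known in restricted settings. These include graphs of bounded path-width~\cite{DNSS}, plane graphs with $X\cup Y$ on the outer face~\cite{NSS3}, and hyperbolic graphs and finitely presented groups~\cite{Albrechtsen}. With more than $k-1$ balls, they include graphs on a fixed surface~\cite{BPP} and graphs excluding a minor~\cite{Liu}.

There is a second way to extend Theorem~\ref{thm:two}. Menger's theorem can be stated one vertex at a time: if $k\ge2$ and $G$ has no $k$ disjoint $X-Y$ paths, then for some vertex $z$ the graph $G-z$ has no $k-1$ disjoint $X-Y$ paths. Applying this repeatedly produces the separator. The coarse form of this statement is recorded in~\cite[Section~4]{NSS1}, where it is credited to Georgakopoulos. The counterexamples above leave it open.

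\begin{conjecture}[Georgakopoulos]\label{conj}
For all $k\ge2$ and $d\ge1$ there is an $\ell$ with the following property. If $G$ has no $k$ $X-Y$ paths at pairwise distance at least $d$, then it has a vertex $z$ such that no $k-1$ $X-Y$ paths are at distance at least $\ell$ from one another and from $z$.
\end{conjecture}

Our main result is that Conjecture~\ref{conj} is true, and that $\ell$ can be taken linear in $d$ and independent of~$k$.

\begin{theorem}\label{thm:main}
Let $c=2^{42}$. Let $G$ be a graph, let $X,Y\subseteq V(G)$, and let $k\ge2$ and $d\ge1$ be integers. Then
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{out:paths} there are $k$ $X-Y$ paths at pairwise distance at least $d$, or
\item\label{out:vertex} there is a vertex $z$ such that no $k-1$ $X-Y$ paths are at distance at least $cd$ from one another and from~$z$.
\end{enumerate}
\end{theorem}

The two outcomes exclude each other up to a constant factor. Indeed, among $k$ paths at pairwise distance at least $2cd$, at most one has distance less than $cd$ from a given vertex. The case $k=2$ is Theorem~\ref{thm:two} with a larger constant, which we have not tried to optimize. Our proof does not use Theorem~\ref{thm:two}.

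Theorem~\ref{thm:main} cannot be iterated, because deleting a ball changes the distances in the rest of the graph. In fact one vertex is the most that can be asked for: the example of~\cite{NSS1} shows that~\ref{out:vertex} cannot be replaced by the analogous statement about two vertices and $k-2$ paths.

Outcome~\ref{out:vertex} itself asserts that certain paths do not exist, so it is not as easy to verify as a separator. One may still hope for another obstruction, more complicated than a few balls, which can be verified efficiently. Our second result shows that there is none, as long as the loss in distance is independent of $k$.

\begin{theorem}\label{thm:hard}
For every integer $D\ge3$ there is a polynomial-time algorithm which turns a 3-CNF formula $\varphi$ into a graph $G$, sets $X,Y\subseteq V(G)$ and an integer $k$ with the following properties. If $\varphi$ is satisfiable, then $G$ has $k$ $X-Y$ paths at pairwise distance at least $D$. Otherwise, $G$ has no $k$ $X-Y$ paths at pairwise distance at least $3$.
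\end{theorem}

\begin{corollary}
Let $f\colon\mathbb N\to\mathbb N$, and let $\Pi$ be a property of tuples $(G,X,Y,k,d)$. Suppose that $\Pi$ holds whenever $G$ has no $k$ $X-Y$ paths at pairwise distance at least $d$, and fails whenever $G$ has $k$ $X-Y$ paths at pairwise distance at least $f(d)$. If $\Pi$ is in $\mathrm{NP}$, then $\mathrm{NP}=\mathrm{coNP}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:hard} with $D=\max\{3,f(3)\}$. Then $\varphi$ is unsatisfiable if and only if $(G,X,Y,k,3)$ has the property $\Pi$.
\end{proof}

In Theorem~\ref{thm:hard} the number $k$ grows with $\varphi$. We do not know whether a fixed $k$ would do.

Let us outline the proof of Theorem~\ref{thm:main}. Pym's linkage theorem~\cite{Pym} combines two families of disjoint paths into one, by switching from initial segments of the first family to final segments of the second (see also~\cite{DT}). Fleiner~\cite{Fleiner} related it to the stable marriage theorem of Gale and Shapley~\cite{GS}. In Section~\ref{sec:switch} we adapt this idea to distant paths. One switching may halve the distance between two paths, and the difficulty is that we need unboundedly many switchings.

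In Section~\ref{sec:main} we therefore search for the $k$th path in a breadth-first manner. This gives sets $X=R_0\subseteq R_1\subseteq\cdots$, where $R_s$ consists of vertices that the $k$th path can reach in $s$ rounds. These sets have two useful properties. First, if~\ref{out:vertex} fails, then $R_{s+1}$ contains a large neighbourhood of $R_s$. So the search spends only a few rounds near any one place. Second, no $k$ distant paths lead from $R_s$ to the outside of $R_{s+1}$. This lets us move later switches away from places that the search has left behind. Together, the two properties bound the number of halvings at each place. Theorem~\ref{thm:hard} is proved in Section~\ref{sec:hard}.

We need a little more notation. It is convenient to work with walks, which are finite and have a first and a last vertex. A \emph{position} of a walk is an occurrence of a vertex on it. When we speak of the distance between two positions, or say that a position lies in a vertex set, we refer to the underlying vertices. For a position $p$ of a walk $P$, the initial segment of $P$ ending at $p$ is $Pp$, and the final segment starting at $p$ is $pP$. Families of walks are always finite. A family is \emph{$\sigma$-separated} if its members have pairwise distance at least $\sigma$.

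\section{Stable switchings of walks}\label{sec:switch}

In this section we show how to combine two families of walks while keeping control of distances. Fix a number $r>0$ and families $\cP$ and $\cQ$ of walks in $G$, where the members of $\cQ$ are pairwise disjoint.

For a position $q$ of a walk $Q\in\cQ$, let
\[
\theta(q):=\min\Big\{r,\ \tfrac13\dist\big(q,\textstyle\bigcup(\cQ\setminus\{Q\})\big)\Big\}.
\]
A \emph{contact} is a pair $(p,q)$ consisting of a position $p$ of a walk in $\cP$ and a position $q$ of a walk in $\cQ$ such that $\dist(p,q)\le\theta(q)$. If $q$ and $q'$ lie on distinct members of $\cQ$, then
\begin{equation}\label{eq:theta}
\theta(q)+\theta(q')\le\tfrac23\dist(q,q').
\end{equation}
In particular, each position $p$ has contacts with at most one member of $\cQ$.

\begin{definition}
A \emph{switching} of $(\cP,\cQ)$ is a set $M$ of contacts such that each member of $\cP$ and each member of $\cQ$ is involved in at most one of them. If $(p,q)\in M$, with $p$ on $P$ and $q$ on $Q$, then $P$ and $Q$ are \emph{matched} to each other, $p$ is the \emph{exit} of $P$, and we put $P^\circ:=Pp$ and $Q^\circ:=qQ$. For an unmatched walk $W$ we put $W^\circ:=W$.

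The switching is \emph{stable} if the following holds for all $P\in\cP$ and $Q\in\cQ$ that are not matched to each other. Whenever $(u,v)$ is a contact with $u$ on $P^\circ$ and $v$ on $Q^\circ$, there is a contact $(p,v)\in M$ with $\dist(p,v)\le\dist(u,v)$.
\end{definition}

For each $(p,q)\in M$, choose a shortest path $C$ from $p$ to $q$, called the \emph{connector}, and form the walk $P^\circ CQ^\circ$. These walks, together with all unmatched walks of $\cP$ and $\cQ$, form the \emph{outcome} of $M$. The outcome has three kinds of positions.
\begin{itemize}
\item The positions of the walks $P^\circ$ with $P\in\cP$ are \emph{old}.
\item The positions after $p$ on the connector from $p$ to $q$ are \emph{connecting}, and their \emph{parent} is $p$. (A connector of length zero has no connecting positions.)
\item The remaining positions are \emph{fresh}. They lie on the walks $Q^\circ$ with $Q\in\cQ$, and belong to no contact of $M$.
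\end{itemize}

\begin{lemma}\label{lem:distance}
Let $0<\sigma\le r$, let $\cQ$ be $3\sigma$-separated, and let $M$ be a stable switching. Let $u$ and $v$ be positions on distinct walks of the outcome with $\dist(u,v)<\sigma$. Then one of them, say $v$, is old. Moreover, either $u$ is old, or $u$ is connecting and its parent $p$ satisfies $\dist(p,v)\le2\dist(u,v)$.
\end{lemma}

\begin{proof}
Suppose that neither position is old. Then there are positions $q$ and $q'$ on distinct members of $\cQ$ with $\dist(u,q)\le\theta(q)$ and $\dist(v,q')\le\theta(q')$. By~\eqref{eq:theta} we get $\dist(u,v)\ge\frac13\dist(q,q')\ge\sigma$, a contradiction. So we may assume that $v$ is old.

If $u$ were fresh, then $(v,u)$ would not be a contact, by stability, and so $\dist(u,v)>\theta(u)\ge\sigma$. It remains to consider the case that $u$ is a connecting position for some $(p,q)\in M$. We have $\dist(v,q)\ge\dist(p,q)$. This follows from stability if $(v,q)$ is a contact, and from $\dist(p,q)\le\theta(q)$ if it is not. Hence
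\[
\dist(u,v)\ge\dist(p,q)-\dist(u,q)=\dist(p,u),
\]
and the triangle inequality gives $\dist(p,v)\le2\dist(u,v)$.
\end{proof}

Stable switchings are produced by the Gale--Shapley algorithm. We will also use the intermediate states of the algorithm, and these are described in~\ref{gs:b} below.

\begin{lemma}\label{lem:GS}
There is a set $U$ of positions of the walks in $\cP$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{gs:a} There is a stable switching of $(\cP,\cQ)$ such that every unmatched member of $\cP$ has all its positions in~$U$.
\item\label{gs:b} Let $u\in U$ lie on $P\in\cP$. Then there are $\cP'\subseteq\cP\setminus\{P\}$ and a stable switching of $(\cP'\cup\{Pu\},\cQ)$ in which $Pu$ is unmatched and every old position is an exit or belongs to $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $Q\in\cQ$, order the contacts involving $Q$ linearly, as follows. A contact $(p,q)$ is \emph{better} than $(p',q')$ if $q$ comes after $q'$ on $Q$, or if $q=q'$ and $\dist(p,q)<\dist(p',q)$. The remaining ties are broken arbitrarily.

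Start with $M=U=\emptyset$. As long as some unmatched $P\in\cP$ has a position outside $U$, let $p$ be its first such position. If $p$ has no contact, add $p$ to $U$. Otherwise all contacts of $p$ involve the same $Q\in\cQ$, and we add the best of them to $M$. If $M$ now has two contacts involving $Q$, delete the worse one, say $(p',q')$, and add $p'$ to $U$. Each step increases $|M|+|U|$, so the process stops.

After every step $M$ is a switching, and the following three statements hold. On each $P\in\cP$, the positions in $U$ form an initial segment, possibly empty. If $P$ is matched, then its exit is its first position outside $U$. If $(u,v)$ is a contact with $u\in U$ and $v$ on $Q$, then $M$ contains a better contact involving $Q$.

After any step, consider a contact $(u,v)$ between walks $P$ and $Q$ that are not matched to each other, where $v$ lies on $Q^\circ$. The position $u$ is not the exit of $P$, since the exit has contacts only with the partner of $P$. If $u\in U$, then $M$ contains a better contact $(p,q)$ involving $Q$. As $v$ lies on $Q^\circ=qQ$, this means that $v=q$ and $\dist(p,v)\le\dist(u,v)$.

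Applied at the end of the process, this shows that $M$ is stable, which proves~\ref{gs:a}. For~\ref{gs:b}, apply it just after the step in which $u$ enters $U$. At that time $P$ is unmatched, and we let $\cP'$ be the set of matched members of~$\cP$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

We recall the statement.

\begin{mainagain}
Let $c=2^{42}$. Let $G$ be a graph, let $X,Y\subseteq V(G)$, and let $k\ge2$ and $d\ge1$ be integers. Then there are $k$ $X-Y$ paths at pairwise distance at least $d$, or there is a vertex $z$ such that no $k-1$ $X-Y$ paths are at distance at least $cd$ from one another and from $z$.
\end{mainagain}

\begin{proof}
Suppose that neither outcome holds. Let $\rho:=2^{34}d$ and $r:=9\rho$, so that $19r\le cd$. All switchings below use this value of $r$. For every vertex $z$ there is a $19r$-separated family $\cL_z$ of $k-1$ $X-Y$ paths, each at distance at least $19r$ from $z$. We fix one of these families and call it $\cL$.

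We will construct vertex sets $X=R_0\subseteq R_1\subseteq R_2\subseteq\cdots$, and we put $R_i:=\emptyset$ for $i<0$. The following definitions refer only to the sets $R_i$ with $i\le s$.

A family of walks is \emph{ranked} if each of its positions $u$ has been given an integer $\rk(u)\ge0$. If $\cP$ is ranked, then we rank the outcome of a switching of $(\cP,\cQ)$ as follows. Old positions keep their rank, fresh positions get rank $0$, and a connecting position with parent $p$ gets rank $\rk(p)+1$.

A position $u$ of a walk $W$ is \emph{$s$-shielded} if there are an integer $h\le s-4$ and a path $L\in\cL$ such that
\begin{itemize}
\item $u\in R_{h-2}$, and
\item $uW$ has a position outside $R_h$, and the segment of $W$ from $u$ to the first such position is contained in $B(L,r)$.
\end{itemize}
We call this segment a \emph{shield} of $u$, with \emph{data} $(h,L)$.

An \emph{$s$-linkage} for a vertex $x$ is a ranked family of $k$ walks that start in $X$, of which one ends in $x$ and the others end in $Y$, such that
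\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} $\dist(u,v)\ge2^{-\rk(u)-\rk(v)}\rho$ for all positions $u,v$ on distinct walks,
\item\label{L2} all ranks are at most $17$, and every position of rank $17$ is $s$-shielded, and
\item\label{L3} every position of rank $j\ge1$ lies in $B\big(R_{s+1-\lceil j/2\rceil},\,j(r+1)\big)$.
\end{enumerate}
Thus positions of high rank occur only in places that the search has left behind, and after a position of the highest rank the walk stays close to a path of $\cL$ for some time. As the sets $R_i$ are nested, every $s$-linkage is also an $(s+1)$-linkage.

We choose the sets so that the following hold for every $s\ge0$.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Every vertex of $R_s$ has an $s$-linkage.
\item\label{R2} If $0\le i<s$, then every $r$-separated family of $k$ walks that start in $R_i$ has a member that ends in~$R_{i+1}$.
\end{enumerate}
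For $s=0$ there is nothing to check in~\ref{R2}. A $0$-linkage for $x\in X$ consists of $\cL_x$ and the one-vertex walk $x$, with all ranks equal to $0$.

\begin{claim}\label{cl:grow}
If~\ref{R1} holds for $s$, then $R_s\cap Y=\emptyset$. If~\ref{R2} also holds for $s$, then $B(R_i,18r)\subseteq R_{i+1}$ for all $i<s$.
\end{claim}

\begin{proof}
By~\ref{L1} and~\ref{L2}, the walks of an $s$-linkage have pairwise distance at least $2^{-34}\rho=d$. Every walk from $X$ to $Y$ contains an $X-Y$ path. So no vertex of $Y$ has an $s$-linkage.

Let $x\in R_i$ and $\dist(x,x')\le18r$. The paths of $\cL_x$ and a shortest path from $x$ to $x'$ form an $r$-separated family of $k$ walks that start in $R_i$. One of them ends in $R_{i+1}$, by~\ref{R2}. As $R_{i+1}$ does not meet $Y$, we have $x'\in R_{i+1}$.
\end{proof}

If the construction can be continued for all $s$, then by Claim~\ref{cl:grow} the set $\bigcup_sR_s$ avoids $Y$ and contains every vertex at finite distance from $X$. This is impossible, since $\cL$ is not empty. So assume that $R_0,\dots,R_s$ satisfy~\ref{R1} and~\ref{R2}. To finish the proof it suffices to construct $R_{s+1}$. From now on we use the inclusions of Claim~\ref{cl:grow} freely.

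We say that a family $\cQ$ of walks \emph{follows $\cL$} if every $Q\in\cQ$ that meets $R_{s-2}$ has an initial segment, its \emph{head}, such that
\begin{itemize}
\item the head contains all positions of $Q$ that lie in $R_{s-2}$, and it ends outside $R_{s-2}$, and
\item the heads are initial segments of distinct paths of $\cL$.
\end{itemize}
For example, $\cL$ follows $\cL$. If $\cQ$ follows $\cL$ and $L\in\cL$, then, since $\cL$ is $19r$-separated,
\begin{equation}\label{eq:head}
\text{all positions of $\cQ$ in $R_{s-2}\cap B(L,4r)$ lie on a single head, and this head is contained in $L$.}
\end{equation}

The next claim is the key step. It shows that when we switch to such a family, we never have to exceed rank $17$.

\begin{claim}\label{cl:push}
Let $\cP$ be a ranked family that satisfies~\ref{L1} and~\ref{L2}, and whose positions of rank $16$ lie in $B(R_{s-7},17r)$. Let $\cQ$ be a $3\rho$-separated family that follows $\cL$, and let $M$ be a stable switching of $(\cP,\cQ)$. Then there is a stable switching $M'$ of $(\cP,\cQ)$ such that
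\begin{itemize}
\item $M'$ matches the same pairs of walks as $M$,
\item every position that is old for $M'$ but not for $M$ lies in $R_s$, and
\item the outcome of $M'$ satisfies~\ref{L1} and~\ref{L2}.
\end{itemize}
\end{claim}

\begin{proof}
Suppose that $(p,q)\in M$ matches $P$ and $Q$, and that $\rk(p)=17$. Let $P'$ be a shield of $p$, with data $(h,L)$. Since $p\in R_{h-2}$, we have $h\ge2$ and $q\in R_{h-1}\cap B(L,2r)$. By~\eqref{eq:head}, the position $q$ lies on the head of $Q$, and this head is contained in $L$. The head ends outside $R_{s-2}\supseteq R_h$. So $q$ has a successor $q^+$ on it, and $q^+\in B(p,r+1)\subseteq R_{h-1}$. Let $Q'$ be the segment of the head from $q^+$ to the first later position outside~$R_h$.

The walks $P'$ and $Q'$ and the $k-2$ paths of $\cL\setminus\{L\}$ all start in $R_{h-1}$ and end outside $R_h$. By~\ref{R2}, two of these $k$ walks have distance less than $r$. Since $P'$ and $Q'$ are contained in $B(L,r)$, these two must be $P'$ and $Q'$. Choose $p'$ on $P'$ and $q'$ on $Q'$ with $\dist(p',q')<r$.

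Both $P'$ and $Q'$ are contained in $R_{h+1}$, and $h+2\le s-2$. Hence
\[
B(P'\cup Q',3r)\subseteq R_{s-2}\cap B(L,4r).
\]
By~\eqref{eq:head}, no member of $\cQ$ other than $Q$ meets this set. It follows that $\theta(q')=r$, so $(p',q')$ is a contact. It also follows that the positions of $P'$ have contacts only with $Q$.

Replace $(p,q)$ by $(p',q')$. The new switching is stable, for two reasons. First, $P^\circ$ gains only positions of $P'$, and these have no contact with other members of $\cQ$. Second, the new $Q^\circ$ lies strictly after $q$, so by the stability of $M$ it has no contact with $W^\circ$ for any $W\in\cP\setminus\{P\}$. Note also that $P'$ is contained in $R_s$.

Each such replacement shortens some $Q^\circ$. After finitely many of them we obtain a stable switching $M'$ in which no exit has rank $17$. It has the first two required properties, and all ranks in its outcome are at most $17$. Lemma~\ref{lem:distance} with $\sigma=\rho$ shows that the outcome satisfies~\ref{L1}. It remains to show that every position $u$ of rank $17$ in the outcome is $s$-shielded.

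Suppose first that $u$ is a connecting position for some $(p,q)\in M'$. Then $\rk(p)=16$, so the connector is contained in $B(R_{s-7},18r)\subseteq R_{s-6}$. In particular $q$ lies on a head, which is contained in some $L\in\cL$. The connector is contained in $B(q,r)\subseteq B(L,r)$. After it, the walk runs along the head to a position outside $R_{s-2}$. So $u$ has a shield with data $(s-4,L)$.

Now suppose that $u$ is old and lies on $P^\circ$. Let $P'$ be a shield of $u$ in $P$, with data $(h,L)$. If $P'$ is a segment of $P^\circ$, then it is still a shield. Otherwise there is a contact $(p,q)\in M'$ such that $p$ is a position of $P'$ other than the last. Then $p\in R_h\cap B(L,r)$, and so $q\in R_{h+1}\cap B(L,2r)$. By~\eqref{eq:head}, the position $q$ lies on a head contained in $L$. From $u$, the new walk runs along $P'$, the connector and this head, to a position outside $R_{s-2}\supseteq R_h$. All three parts are contained in $B(L,r)$. So $u$ again has a shield with data $(h,L)$.
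\end{proof}

A \emph{crossing} is an $r$-separated family of $k$ walks, each of which has positive length, starts in $R_s$, and has no other position in $R_s$. For a crossing $\cS$, let $T(\cS)$ be the set of the last vertices of its walks.

\begin{claim}\label{cl:cross}
For every crossing $\cS$ there are an $s$-linkage $\cA$ and a ranked family $\cB$ of $k$ walks from $X$ to $Y\cup T(\cS)$ such that
\begin{itemize}
\item $\cB$ satisfies~\ref{L1} and~\ref{L2}, and
\item every position of $\cB$ of rank $j\ge1$ is a position of $\cA$ of rank $j$, or is within distance $r$ of a position of $\cA$ of rank $j-1$.
\end{itemize}
\end{claim}

\begin{proof}
Take a stable switching of $(\cL,\cS)$, which exists by Lemma~\ref{lem:GS}. Since $\cS$ is $9\rho$-separated and $\cL$ is $19r$-separated, Lemma~\ref{lem:distance} with $\sigma=3\rho$ shows that the outcome is $3\rho$-separated. As $|\cS|>|\cL|$, some $S\in\cS$ is unmatched. Let $\cQ$ consist of $S$ and the $k-1$ walks of the outcome that begin with a segment $L^\circ$, where $L\in\cL$. All members of $\cQ$ end in $Y\cup T(\cS)$, and all except possibly $S$ start in $X$.

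Every vertex of $\cS$ is within distance $1$ of a vertex outside $R_s$. So $\cS$ avoids $R_{s-1}$, and the connectors, including their ends, avoid $R_{s-2}$. Therefore $\cQ$ follows $\cL$, with the segments $L^\circ$ as heads.

Let $a\in R_s$ be the first vertex of $S$. Let $\cA$ be an $s$-linkage for $a$, and let $A\in\cA$ be the walk that ends in $a$. By~\ref{L3}, the positions of $\cA$ of rank $16$ are within distance $16(r+1)\le17r$ of $R_{s-7}$. By Lemma~\ref{lem:GS} and Claim~\ref{cl:push}, there is a stable switching of $(\cA,\cQ)$ whose outcome satisfies~\ref{L1} and~\ref{L2}.

The last position of $A$ and the first position of $S$ form a contact. By stability, $A$ and $S$ are not both unmatched. If $S$ is matched, let $\cB$ consist of the $k$ walks of the outcome that end with a segment $Q^\circ$, where $Q\in\cQ$. Otherwise $A$ is matched, and we let $\cB$ consist of the $k$ walks that begin with a segment $P^\circ$, where $P\in\cA$. In both cases all walks of $\cB$ start in $X$ and end in $Y\cup T(\cS)$. The last property holds because a position of positive rank is old or connecting.
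\end{proof}

For each crossing $\cS$, fix $\cA$ and $\cB$ as in Claim~\ref{cl:cross}, and let $U(\cS)$ be the set of positions given by Lemma~\ref{lem:GS} for $(\cB,\cL)$. We define $R_{s+1}$ to consist of $R_s$ and all vertices that underlie a position in some $U(\cS)$.

\begin{claim}\label{cl:R1}
Every vertex of $R_{s+1}$ has an $(s+1)$-linkage.
\end{claim}

\begin{proof}
This is clear for the vertices of $R_s$. So let $\cS$ be a crossing with its families $\cA$ and $\cB$, and let $u\in U(\cS)$ be a position of $P\in\cB$ that lies outside $R_s$. Lemma~\ref{lem:GS}\ref{gs:b} gives a family $\cB'\subseteq\cB\setminus\{P\}$ and a stable switching $M$ of $(\cB'\cup\{Pu\},\cL)$ in which $Pu$ is unmatched and every old position is an exit or belongs to~$U(\cS)$.

We check that Claim~\ref{cl:push} applies. As $u\notin R_s$, every shield that starts on $Pu$ is a segment of $Pu$. So $\cB'\cup\{Pu\}$ satisfies~\ref{L1} and~\ref{L2}. By~\ref{L3}, a position of $\cA$ of rank $j\in\{15,16\}$ is within distance $j(r+1)$ of $R_{s-7}$. Hence the positions of $\cB$ of rank $16$ are within distance $16(r+1)\le17r$ of $R_{s-7}$.

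Let $M'$ be the switching given by Claim~\ref{cl:push}. From its outcome, take $Pu$ and the $k-1$ walks that end with a segment $L^\circ$, where $L\in\cL$. These $k$ walks start in $X$, one of them ends in $u$, and the others end in $Y$. They satisfy~\ref{L1} and~\ref{L2}, and an $s$-shielded position is also $(s+1)$-shielded.

It remains to verify~\ref{L3} for $s+1$. We have to show that every position $v$ of rank $j\ge1$ lies in $B(R_{s+2-\lceil j/2\rceil},j(r+1))$.

Suppose that $j\le2$. An exit of $M$ either is the first position of its walk, and then lies in $X$, or directly follows a position in $U(\cS)$. So all old positions for $M$ lie in $B(R_{s+1},1)$, and by Claim~\ref{cl:push} the same is true for $M'$. As $v$ is old or connecting, it lies in $B(R_{s+1},r+1)$, as required.

Suppose that $j\ge3$. Tracing $v$ back through $M'$ and Claim~\ref{cl:cross}, we find an $i\in\{0,1,2\}$ and a position of $\cA$ of rank $j-i\ge1$ within distance $ir$ of $v$. By~\ref{L3} for $\cA$, this position is within distance $(j-i)(r+1)$ of
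\[
R_{s+1-\lceil(j-i)/2\rceil}\subseteq R_{s+2-\lceil j/2\rceil}.
\]
This gives the required bound for $v$.
\end{proof}

So~\ref{R1} holds for $s+1$, and hence $R_{s+1}\cap Y=\emptyset$ by Claim~\ref{cl:grow}. For~\ref{R2}, consider an $r$-separated family of $k$ walks that start in $R_s$. We may assume that none of them ends in $R_s$. Their final segments from their last positions in $R_s$ then form a crossing $\cS$. The corresponding family $\cB$ has more members than $\cL$, so one of them is unmatched in the switching of Lemma~\ref{lem:GS}\ref{gs:a}. The last position of this walk belongs to $U(\cS)$. Thus $R_{s+1}$ contains a vertex of $Y\cup T(\cS)$, which must belong to $T(\cS)$. This proves~\ref{R2} for $s+1$, and with it the theorem.
\end{proof}

\section{Hardness of approximation}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard}. We encode satisfiability by a path that avoids forbidden pairs of vertices, as in~\cite{GMO}, and then substitute this encoding into itself. If the formula is unsatisfiable, one path is forced to climb a tree all the way to its root, which is occupied by another path. The idea of forcing a path up a tree comes from the counterexample in~\cite{NSS1}.

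\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $C_1,\dots,C_m$ be the clauses of $\varphi$. A \emph{conflict} is a pair of occurrences of complementary literals. Number the conflicts $1,\dots,n$. We may assume that $n\ge1$.

We first define a multigraph $H$ with red and blue edges. Its vertices are $c_0,\dots,c_m$ and $g_0,\dots,g_n$, together with two vertices $w_j,w_j'$ for each conflict $j$, one assigned to each of its two occurrences. For each occurrence of a literal in $C_i$ we add a red path from $c_{i-1}$ to $c_i$, whose internal vertices are the vertices assigned to this occurrence. For each conflict $j$ we join both $g_{j-1}$ and $g_j$ to both $w_j$ and $w_j'$ by blue edges. A red $c_0-c_m$ path selects one occurrence from each clause. A blue $g_0-g_n$ path contains all the vertices $g_j$ and one vertex of each pair $\{w_j,w_j'\}$. Therefore
\begin{equation}\label{eq:sat}
\text{$\varphi$ is satisfiable if and only if some red $c_0-c_m$ path is disjoint from some blue $g_0-g_n$ path.}
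\end{equation}

Next we define graphs $\Gamma_0,\dots,\Gamma_D$. Each has two \emph{ports}, a \emph{top}, and equally many \emph{sources} and \emph{sinks}. The graph $\Gamma_0$ is a path of length $2D$. Its ends are the ports, its middle vertex is the top, and it has no sources or sinks. For $h\ge1$ we obtain $\Gamma_h$ from $H$ as follows.
\begin{itemize}
\item Replace each blue edge by a path of length $D$.
\item Replace each red edge by a copy of $\Gamma_{h-1}$ whose ports are the ends of the edge. These copies are the \emph{children} of $\Gamma_h$.
\item Add a new vertex, the top of $\Gamma_h$, and join it to the tops of all children.
\end{itemize}
The ports of $\Gamma_h$ are $c_0$ and $c_m$. Its sources are $g_0$ and the sources of its children. Its sinks are $g_n$ and the sinks of its children.

Let $G:=\Gamma_D$, with ports $a,b$ and top $z$. Let $X$ consist of $a$, $z$ and all sources, let $Y$ consist of $b$, $z$ and all sinks, and let $k:=|X|=|Y|$. For fixed $D$ this construction takes polynomial time. We call $G$ and all the copies of graphs $\Gamma_h$ used in its construction \emph{gadgets}, and we call $h$ the \emph{level} of such a copy. The \emph{terminals} of a gadget are its sources and sinks. Its \emph{interior} consists of all its vertices other than the ports. An edge of $G$ that leaves the interior of a gadget either ends in one of its ports, or joins its top to the top of its parent.

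Suppose that $\varphi$ is satisfiable, and take a red and a blue path as in~\eqref{eq:sat}. In every gadget of positive level, take the subdivided blue path. Following the red path recursively through the levels gives an $a-b$ path that is a union of gadgets of level $0$. With the one-vertex path $z$, we have $k$ disjoint $X-Y$ paths.

To see that they are far apart, call the subdivided blue edges and the halves of the gadgets of level $0$ \emph{threads}. A thread has length $D$, and its internal vertices have degree $2$. Each of our paths other than $z$ is a union of threads, and every edge incident with a subdivided blue path lies in a thread. So each subdivided blue path has distance at least $D$ from all the other paths. Finally, $B(z,D-1)$ consists of tops of gadgets of positive level, and the $a-b$ path avoids these. Hence the $k$ paths have pairwise distance at least $D$.

Now suppose that $\varphi$ is unsatisfiable, and that $\cP$ is a $3$-separated family of $k$ $X-Y$ paths. Since $|X|=|Y|=k$, every vertex of $X\cup Y$ is an end of a path of $\cP$, and $z$ forms a path by itself. A path of $\cP$ is \emph{native} to a gadget if both its ends are terminals of that gadget. It \emph{enters} the gadget if it contains an edge between a port and the interior.

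\begin{claim}\label{cl:climb}
If $P\in\cP$ enters a gadget $\Gamma$ and is not native to $\Gamma$, then $P$ contains the top of $\Gamma$.
\end{claim}

\begin{proof}
We use induction on the level of $\Gamma$. At level $0$ the claim holds because $P$ has no end in the interior of $\Gamma$. So let the level be positive, and suppose that $P$ avoids the top $t$ of $\Gamma$.

The path $P$ enters some child of $\Gamma$, and it is not native to any child. By induction it contains the top of a child. As $\cP$ is $3$-separated, no other path of $\cP$ contains $t$ or the top of any child. So no path of $\cP$ contains $t$, and by induction
\begin{equation}\label{eq:native}
\text{every path of $\cP\setminus\{P\}$ that enters a child of $\Gamma$ is native to that child.}
\end{equation}

Suppose that an end of $P$ is a terminal of a child $\Gamma'$. Then exactly one end of $P$ is. Since $\Gamma'$ has an even number of terminals, some other path of $\cP$ also has exactly one end among them. This path leaves the interior of $\Gamma'$ and avoids $t$, so it enters $\Gamma'$. This contradicts~\eqref{eq:native}. Hence no end of $P$ is a terminal of a child.

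As $P$ is not native to $\Gamma$, one of the vertices $g_0,g_n$ of $\Gamma$ is an end of a path $Q\in\cP\setminus\{P\}$. The path $Q$ is not native to any child, so by~\eqref{eq:native} it enters no child. It is therefore a subdivided blue $g_0-g_n$ path.

It follows that $P$ has no end in the interior of $\Gamma$. So $P$ contains a path through $\Gamma-t$ from one port to the other. This subpath uses no subdivided blue edge of the copy of $H$ underlying $\Gamma$, because $Q$ contains all the vertices $g_j$. It thus passes through a sequence of children, each from port to port. This gives a red $c_0-c_m$ path in $H$ that is disjoint from the blue path corresponding to $Q$, contrary to~\eqref{eq:sat}.
\end{proof}

The path of $\cP$ that starts at $a$ enters $G$ and is not native to $G$. By Claim~\ref{cl:climb} it contains $z$. This is a contradiction, as $z$ forms another path of $\cP$.
\end{proof}

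\end{document}
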